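\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\bI{{\mathbf I}}
\def\bH{{\mathbf H}}
\def\bT{{\mathbf T}}
\def\bU{{\mathbf U}}
\def\bA{{\mathbf A}}
\def\bB{{\mathbf B}}
\def\bX{{\mathbf X}}
\def\prob{{\mathbb P}}
\def\Pout{P_{\mathrm{out}}}
\def\blam{{\boldsymbol\lambda}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Outage of MIMO Linear Precoding\\ at All Rates and All Regularizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regularized zero-forcing (RZF) is a family of linear precoders that contains zero-forcing, Wiener filtering and matched filtering. For $M\ge N\ge2$ transmit and receive antennas and a fixed regularizer, its diversity is known to fall from $MN$ to zero at a threshold rate. This paper determines the outage probability of RZF up to factors that depend only on $M$ and $N$, simultaneously for every rate, every regularizer and every SNR $\rho\ge N$. At the threshold the diversity is $(N-1)(M-\frac12)$, and we find the exact leading constant. Just above the threshold, the error floor grows with the same exponent. For regularizers proportional to any power of the SNR we obtain the diversity at every fixed rate, as well as the diversity-multiplexing tradeoff. The Wiener precoder is shown to be optimal up to a constant factor, even among regularizers adapted to the channel realization. The analysis also gives the outage diversity of the MMSE receiver at its transition rates, where the earlier bounds do not meet.
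\end{abstract}

\section{Introduction}

A transmitter that knows the channel can separate its data streams by linear precoding. The standard designs form one family, regularized zero-forcing (RZF)~\cite{Peel,Joham}, indexed by a regularizer $c$. Zero-forcing (ZF) is the case $c=0$, the matched filter (MF) is $c=\infty$, and the Wiener precoder is $c=N/\rho$. Here $N$ is the number of receive antennas and $\rho$ is the SNR.

The diversity of these precoders depends on the spectral efficiency $R$. For $M\ge N$ transmit antennas and fixed $c>0$, Mehana and Nosratinia~\cite[Theorem 1]{MNprec} found that the outage diversity is $MN$ for $R<R_{th}=N\log\frac{N}{N-1}$ and zero for $R>R_{th}$. They also gave a staircase formula for the Wiener precoder, by analogy with the MMSE receiver. The rate dependence of that receiver was analyzed in~\cite{Hedayat,Kumar,MNmmse}. Dupuy and Loubaton~\cite{Dupuy} gave a complete proof for rates strictly between the steps. At the steps, the outage bounds of~\cite{MNmmse} allow any value between the two neighboring diversities. Related work treats relay channels~\cite{Song} and the SINR distribution of a single MF stream~\cite{Zhao}.

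These results leave open what happens at and near the thresholds, which include such ordinary rates as $2$ b/s/Hz for two streams. They also do not cover other dependences of $c$ on $\rho$. We answer both questions with one estimate, Theorem~\ref{th:main}, which gives the order of the outage probability uniformly in $R$, $c$ and $\rho$. Its main consequences are the following.
\begin{itemize}
\item For fixed $c>0$, the diversity at $R_{th}$ is $q_1=(N-1)(M-\frac12)$, and the error floor just above $R_{th}$ has order $(R-R_{th})^{q_1}$ (Theorem~\ref{th:fixed}).
\item For $c\propto\rho^{-\tau}$, the diversity is determined at all rates (Theorem~\ref{th:power} and Section~\ref{sec:dmt}). The Wiener thresholds do not move as long as $c$ is at least half the Wiener value. For smaller $c$ they decrease according to an explicit formula.
\item No channel-dependent choice of $c$ improves on the Wiener precoder by more than a constant factor (Theorem~\ref{th:wiener}).
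\item For the Wiener precoder and the MMSE receiver, the outage diversity at the $m$-th step $R=N\log\frac N{N-m}$ is
\[
\min\Big\{(M-m+1)(N-m+1),\ 2(M-m)(N-m)+\tfrac{N-1}2\Big\}.
\]
\end{itemize}

We build on two ideas from~\cite{Kumar,MNmmse,Dupuy}: bounding the rate by a function of the eigenvalues, and restricting the eigenvectors to have entries of nearly equal modulus. In those works the eigenvectors contribute only a constant factor. Near a threshold their contribution is a power of the SNR, which we determine. Half-integer diversity at a critical operating point has also been reported in a different setting, time-reversal NOMA~\cite{NOMA}.

Section~\ref{sec:model} fixes the model. Section~\ref{sec:div} derives the outage estimate and its fixed-rate consequences, and Section~\ref{sec:dmt} gives the diversity-multiplexing tradeoff (DMT). Section~\ref{sec:ext} treats MMSE equalization and other channels. Examples appear in Section~\ref{sec:ex}.

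\section{System Model}
\label{sec:model}

The received vector is $\mathbf y=\bH\bT\mathbf x+\mathbf n$. The channel $\bH\in\mathbb C^{N\times M}$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries, and $M\ge N\ge2$ unless stated otherwise. The $N$ symbols and the noise samples are independent with unit power, and $\tr(\bT\bT^H)=\rho\ge N$. The RZF precoder is $\bT\propto\bH^H(\bH\bH^H+c\bI)^{-1}$ with $c\in[0,\infty]$. Put
\[
\epsilon=N/\rho,\qquad K=\epsilon/c,\qquad \bar c=\min(c,1),
\]
so that $K=1$ is the Wiener precoder.

Write $\bH\bH^H=\bU\diag(\lambda_l)\bU^H$ with $\lambda_1\ge\dots\ge\lambda_N$. The matrix $\bU=(u_{kl})$ is Haar distributed and independent of $\blam=(\lambda_l)$. For weights $a_l\ge0$, not all zero, a \emph{spectral precoder} is
\begin{equation}
\bT=\sigma^{-1/2}\,\bH^H\bU\diag(a_l/\lambda_l)\bU^H,\qquad \sigma=\frac\epsilon N\sum_l\frac{a_l^2}{\lambda_l}.
\label{eq:spectral}
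\end{equation}
A common scaling of the weights has no effect. For RZF we scale them so that $a_1=1$:
\begin{equation}
a_l=\frac{\lambda_l(\lambda_1+c)}{\lambda_1(\lambda_l+c)},\qquad
e_l\triangleq1-a_l=\frac{c(\lambda_1-\lambda_l)}{\lambda_1(\lambda_l+c)}\le\frac c{\lambda_l}.
\label{eq:weights}
\end{equation}
Let $\bA=\bU\diag(a_l)\bU^H$ and $\bB=\bA^2+\sigma\bI$. The SINR $\gamma_k$ of stream $k$ satisfies
\begin{equation}
\gamma_k=\frac{A_{kk}^2}{\sum_{i\ne k}|A_{ki}|^2+\sigma},\qquad x_k\triangleq\frac{\gamma_k}{1+\gamma_k}=\frac{A_{kk}^2}{B_{kk}}.
\label{eq:sinr}
\end{equation}
As in~\cite{MNprec}, the streams are jointly encoded, and
\[
\Pout=\prob\Big(\sum_{k=1}^N\log(1+\gamma_k)\le R\Big),\qquad d=-\lim_{\rho\to\infty}\frac{\log\Pout}{\log\rho},
\]
with logarithms to base two. Diversity always means outage diversity. We write $\gamma=2^{R/N}-1$ and $x=\gamma/(1+\gamma)$.

Unless stated otherwise, the constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $M$ and $N$. So do the large constants $C$ and the small positive constants $\kappa,\kappa'$, whose values may change between statements.

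Let $D_m=(M-m)(N-m)$ and $b_m=D_{m-1}-D_m=M+N-2m+1$. The density of $\blam$ is~\cite{Telatar}
\begin{equation}
f(\blam)=\prod_{l=1}^N\frac{\lambda_l^{M-N}e^{-\lambda_l}}{(M-l)!\,(N-l)!}\prod_{i<j}(\lambda_i-\lambda_j)^2 .
\label{eq:wishart}
\end{equation}
Bounding $\lambda_i-\lambda_j$ by $\lambda_i$ for $i\le m$ gives
\begin{equation}
f\lesssim f_m\prod_{l\le m}\lambda_l^{b_l-1}e^{-\lambda_l},\qquad
f_m\triangleq\prod_{l>m}\lambda_l^{M-N}\prod_{m<i<j}(\lambda_i-\lambda_j)^2 .
\label{eq:dens}
\end{equation}
The reverse inequality holds when $\lambda_1\lesssim1$ and $\lambda_{l+1}\le\frac34\lambda_l$ for all $l\le m$. By homogeneity of $f_m$,
\begin{equation}
\prob(\lambda_{m+1}\le y)\lesssim y^{D_m},\qquad 0\le m\le N-1 .
\label{eq:small}
\end{equation}
In the same way, for $y\le1$ we have $\prob(\lambda_1\le y)\gtrsim y^{MN}$ and $\prob(\lambda_1\ge2,\ y/2\le\lambda_N\le y)\gtrsim y^{M-N+1}$.

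\section{Precoding Diversity}
\label{sec:div}

\subsection{Rate Thresholds}
\label{sec:defs}

Define
\begin{equation}
\theta=\begin{cases}1,&K\le2,\\ 4(K-1)/K^2,&K>2,\end{cases}
\qquad\quad \phi=\frac{N\gamma}{\gamma+\theta}.
\label{eq:phi}
\end{equation}
Then $\theta\epsilon\asymp\min(\epsilon,c)$. For ZF, $\theta=0$ and $\phi=N$. The number $\phi$ increases with $R$, and it plays the role of the number of strong eigenvalues needed to support $R$. It equals an integer $m\in\{1,\dots,N-1\}$ at the threshold
\begin{equation}
R_m=N\log\Big(1+\frac{\theta m}{N-m}\Big).
\label{eq:Rm}
\end{equation}
In particular $R_1=R_{th}$ when $K\le2$.

We call a rate \emph{low} if $\phi\le\frac12$, \emph{high} if $\phi\ge N-\frac12$, and \emph{intermediate} if $|\phi-m|\le\frac12$ for some $m\in\{1,\dots,N-1\}$. At intermediate rates $\gamma\asymp\theta$ and $\gamma\le2N$. For these rates set $s=N-m$, $\Delta=\phi-m$, and
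\[
a_*=\frac{m(K-2)^+}{sK+2m(K-1)}\ \ (a_*=0\text{ if }K\le2),\qquad w(\delta)=\frac{\delta}{(2-K)^++\sqrt\delta}.
\]
Note that $0\le a_*<\frac12$ and $w(\delta)\le\sqrt\delta$. The variable $\mu$ below stands for $\lambda_m$. Define
\[
\eta(\mu)=\begin{cases}\theta\epsilon/\mu,&m=1,\\ \theta\epsilon/\mu+\bar c^{\,2}/\mu^2,&m\ge2,\end{cases}
\qquad
\mu_0=\begin{cases}\theta\epsilon,&m=1,\\ \bar c,&m\ge2,\end{cases}
\]
and let $\mu_1$ be the largest $\mu\le1$ with $\eta(\mu)\ge-\Delta$. Since $1\le\eta(\mu_0)\le5$, we have $\mu_0\le\mu_1$. Finally, with $\delta=\delta(\mu)=\Delta^++\eta(\mu)$, put
\begin{equation}
g(\mu)=\mu^{b_m-1}\min(\mu,c)^{D_m}\,\delta^{\frac{N-1}2}\,w(\delta)^{s^2}\big(a_*+w(\delta)\big)^{s(M-N)},\qquad
\mathcal I=\int_{\mu_0/2}^{\mu_1}g(\mu)\,d\mu .
\label{eq:g}
\end{equation}
We will show that $\Pout\asymp\mathcal I$. The function $g$ is \emph{doubling}: $g(\mu')\asymp g(\mu)$ for $\mu\le\mu'\le2\mu$. Hence
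\begin{equation}
\mathcal I\gtrsim\mu_0\,g(\mu_0)\asymp\mu_0^{D_{m-1}},\qquad\text{and}\qquad
\mathcal I\gtrsim g(1)\asymp\bar c^{\,D_m}\ \text{ if }\Delta\gtrsim1 .
\label{eq:Ibounds}
\end{equation}

\subsection{Outage Conditioned on the Eigenvalues}

For any spectral precoder, let
\[
x_0=\frac{(\tr\bA)^2}{N\tr\bB},\qquad z=\frac x{x_0}-1,\qquad
\alpha_k=\frac{NA_{kk}}{\tr\bA}-1,\qquad\beta_k=\frac{NB_{kk}}{\tr\bB}-1 .
\]
If $\bA$ and $\bB$ have constant diagonals, then every $x_k$ equals $x_0$. The next lemma says that this is the worst case, and that outage requires the diagonals to be constant to within about $\sqrt z$.

\begin{lemma}
\label{lem:rate}
Outage implies $z\ge0$. If $\gamma\le2N$, the following also hold.
\begin{itemize}
\item[(a)] In outage with $z\le1$, we have $|\alpha_k-\beta_k|\lesssim\sqrt z$ and $|\alpha_k|\lesssim\sqrt{z/x_0}$ for all $k$.
\item[(b)] If $z\ge0$ and $|\alpha_k|,|\beta_k|\le\kappa\sqrt{\min(z,1)}$ for all $k$, then outage occurs.
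\end{itemize}
\end{lemma}

\begin{IEEEproof}
Let $h(t)=-\ln(1-t)$, so that outage means $\sum_kh(x_k)\le Nh(x)$. We have $\sum\alpha_k=\sum\beta_k=0$ and
\begin{equation}
y_k\triangleq\frac{x_k}{x_0}=\frac{(1+\alpha_k)^2}{1+\beta_k}=1+2\alpha_k-\beta_k+\chi_k,\qquad\chi_k=\frac{(\alpha_k-\beta_k)^2}{1+\beta_k}.
\label{eq:yk}
\end{equation}
Since $h''\ge1$ and $h'(x)=1+\gamma$, outage implies
\[
(1+\gamma)\,x_0\Big(\sum_k\chi_k-Nz\Big)+\frac12\sum_k(x_k-x)^2\le0 .
\]
Thus $0\le\sum\chi_k\le Nz$. As $1+\beta_k\le N$, this gives the first bound in (a). We also get $|x_k-x|\lesssim\sqrt{x_0z}$, so $|y_k-1|\lesssim\sqrt{z/x_0}$. The second bound follows from $\alpha_k=(y_k-1)-(\alpha_k-\beta_k)-\chi_k$.

For (b), let $\omega=\max_k\max(|\alpha_k|,|\beta_k|)\le\kappa$. Then $y_k-1=O(\omega)$ and $\sum(y_k-1)=O(\omega^2)$. Since $x$ is bounded away from one and $h(x)\ge x$, Taylor's theorem gives $\sum h(xy_k)\le Nh(x)(1+C\omega^2)$. By convexity and $h(0)=0$, we have $h(x_k)\le h(xy_k)/(1+z)$. So outage occurs when $C\omega^2\le z$.
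\end{IEEEproof}

The probability of a nearly constant diagonal is given by the next lemma, proved in Appendix~\ref{app:haar}. For $0<\kappa,t\le1$, let $\mathcal U(\kappa,t)$ be the event that
\[
\big|N|u_{kl}|^2-1\big|\le\kappa\ \text{ for all }k,l,\qquad\Big|\sum_{l\le m}\big(N|u_{kl}|^2-1\big)\Big|\le\kappa t\ \text{ for all }k .
\]

\begin{lemma}
\label{lem:haar}
Let $\bX=\bU\diag(\xi_l)\bU^H$ with fixed real $\xi_l$.
\begin{itemize}
\item[(a)] If $\max\xi_l-\min\xi_l\ge\frac18$, then $\prob\big(\max_k|X_{kk}-\tr\bX/N|\le t\big)\lesssim t^{N-1}$ for all $t>0$.
\item[(b)] For $1\le m\le N-1$, $\prob(\mathcal U(\kappa,t))\gtrsim t^{N-1}$, with a constant that also depends on $\kappa$.
\end{itemize}
\end{lemma}

Because $\sum_l(N|u_{kl}|^2-1)=0$, on $\mathcal U(\kappa,t)$ we have, for all real $\xi_l,\xi',\xi''$,
\begin{equation}
|NX_{kk}-\tr\bX|\le\kappa\Big(t|\xi'-\xi''|+\sum_{l\le m}|\xi_l-\xi'|+\sum_{l>m}|\xi_l-\xi''|\Big).
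\label{eq:flat}
\end{equation}

We now specialize to RZF and express $z$ through the eigenvalues. Define
\[
\hat\eta=\frac{\theta\epsilon}{\lambda_1}+\theta Ke_m+e_m^2,\qquad
\Omega=(2-K)^+\sum_{l>m}a_l+\sum_{l>m}(a_l-a_*)^2,\qquad\hat\delta=\min(1,\Delta^++\hat\eta).
\]
The following algebraic estimate is proved in Appendix~\ref{app:alg}.

\begin{lemma}
\label{lem:alg}
At intermediate rates there is a number $\upsilon\asymp1$ such that
\[
\hat\eta/C-C\,\Omega\ \le\ \upsilon z-\Delta\ \le\ C\hat\eta-\Omega/C .
\]
At low rates, $z\ge0$ implies $\lambda_1\le2N\epsilon\gamma$.
\end{lemma}

Combining the three lemmas gives the conditional outage probability.

\begin{lemma}
\label{lem:cond}
At intermediate rates the following hold for sufficiently small $\kappa$.
\begin{itemize}
\item[(a)] If outage is possible given $\blam$, then $\Delta\ge-C\hat\eta$. If moreover $\hat\delta\le\kappa$, then $|a_l-a_*|\le Cw(\hat\delta)\le\frac14$ for $l>m$, and $\prob(\text{outage}\mid\blam)\lesssim\hat\delta^{(N-1)/2}$.
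\item[(b)] If $\Delta\ge-\kappa\hat\eta$ and $|a_l-a_*|\le\kappa w(\hat\delta)$ for $l>m$, then $z\gtrsim\hat\delta$ and $\prob(\text{outage}\mid\blam)\gtrsim\hat\delta^{(N-1)/2}$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(a) Since $z\ge0$, Lemma~\ref{lem:alg} gives $\Delta\ge-C\hat\eta$ and $z+\Omega\lesssim\Delta^++\hat\eta$. For small $\hat\delta$, the bound on $\Omega$ gives the claim about $a_l$. In particular $a_N\le\frac34$, and also $z\le\frac12$.

If $x_0>\frac1{4N}$, then outage forces $|\alpha_k|\lesssim\hat\delta^{1/2}$ by Lemma~\ref{lem:rate}(a). Apply Lemma~\ref{lem:haar}(a) to $\bX=N\bA/\tr\bA$, whose eigenvalues spread over at least $\frac14$.

If $x_0\le\frac1{4N}$, take instead $\bX=N\bA/\tr\bA-N\bB/\tr\bB$. Its diagonal entries are $\alpha_k-\beta_k$, which are $O(\hat\delta^{1/2})$ in outage. Since $1\le\tr\bA\le N$, its eigenvalues with $l=1$ and $l=N$ differ by
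\[
\frac{N(1-a_N)}{\tr\bA}\Big(1-(1+a_N)\frac{Nx_0}{\tr\bA}\Big)\ge\frac18 ,
\]
so Lemma~\ref{lem:haar}(a) applies again.

(b) Here $\Omega\lesssim\kappa\hat\delta$, so Lemma~\ref{lem:alg} gives $z\gtrsim\hat\delta$. Let $\bU\in\mathcal U(\kappa',\hat\delta^{1/2})$. Apply~\eqref{eq:flat} to $\bA$ with $(\xi',\xi'')=(1,a_*)$, and to $\bA^2$ with $(\xi',\xi'')=(1,a_*^2)$. Since $e_m,w(\hat\delta)\le\hat\delta^{1/2}$ and $\tr\bA,\tr\bB\ge1$, we get $|\alpha_k|,|\beta_k|\lesssim\kappa'\hat\delta^{1/2}$. For small $\kappa'$ this is an outage by Lemma~\ref{lem:rate}(b). Its probability is bounded below by Lemma~\ref{lem:haar}(b).
\end{IEEEproof}

To integrate over the weak eigenvalues, fix $\lambda_1$ and let $\tilde c=(1/\lambda_1+1/c)^{-1}\asymp\min(\lambda_1,c)$. Inverting~\eqref{eq:weights} gives
\begin{equation}
\lambda_l=\frac{\tilde c\,a_l}{1-a_l\tilde c/c}.
\label{eq:invert}
\end{equation}
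For $a_l\le\frac34$, the derivative of this map lies in $[\tilde c,16\tilde c]$, and $\lambda_l\le\min(3\tilde c,\,a_l\lambda_1)$. So for $0<t\le\frac14$, the condition $|a_l-a_*|\le t$ places $\lambda_l$ in an interval of length $\asymp\tilde ct$ with right endpoint $\asymp\tilde c(a_*+t)$. Therefore
\begin{equation}
\int_{|a_l-a_*|\le t,\ l>m}f_m\,d\lambda_{m+1}\cdots d\lambda_N\ \asymp\ \tilde c^{\,D_m}\,t^{s^2}(a_*+t)^{s(M-N)} .
\label{eq:weak}
\end{equation}
For the lower bound in~\eqref{eq:weak}, restrict each $\lambda_l$ to the upper half of the interval.

\subsection{Outage Upper Bound}
\label{sec:ub}

\subsubsection{Low and high rates}
At low rates, Lemmas~\ref{lem:rate} and~\ref{lem:alg} with~\eqref{eq:small} give $\Pout\lesssim(\epsilon\gamma)^{MN}$. At any rate, $z\ge0$ implies
\[
\frac1\gamma\le\frac1{x_0}-1=\frac{\sum_{i<j}(a_i-a_j)^2+N^2\sigma}{(\tr\bA)^2}\lesssim\frac{c^2}{\lambda_N^2}+\frac\epsilon{\lambda_N}.
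\]
Hence outage forces $\lambda_N\lesssim\epsilon\gamma+c\sqrt\gamma$, and
\begin{equation}
\Pout\lesssim\min(1,\epsilon\gamma+c\sqrt\gamma)^{M-N+1}.
\label{eq:highub}
\end{equation}

\subsubsection{Intermediate rates}
We first claim that $\Pout\lesssim\bar c^{\,D_m}$. By monotonicity in $R$ we may take $\phi=m+\frac12$. If $m=N-1$, the claim follows from~\eqref{eq:highub}, since $\gamma\asymp\theta$. Otherwise apply Lemma~\ref{lem:cond}(a) with index $m+1$ and $\Delta=-\frac12$. Outage then forces
\[
1\lesssim\hat\eta\le2\theta\epsilon/\lambda_{m+1}+c^2/\lambda_{m+1}^2 ,
\]
so $\lambda_{m+1}\lesssim c$. The claim follows from~\eqref{eq:small}.

By this claim and~\eqref{eq:Ibounds}, it remains to prove $\Pout\lesssim\mathcal I$ when $\Delta\le\kappa'$, for a small $\kappa'$. If $m\ge2$ we may also assume $c\le1$, since otherwise $\mu_0=1$ and $\mathcal I\gtrsim1$. Then $\hat\eta\le2\eta(\mu)$, where $\mu=\lambda_m$.

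The event $\eta(\mu)>\kappa'$ forces $\mu\lesssim\mu_0$, so its probability is $\lesssim\mu_0^{D_{m-1}}\lesssim\mathcal I$. Outside this event we have $\mu>\mu_0$, $\tilde c\asymp\min(\mu,c)$ and $\hat\delta\le2\delta(\mu)\le4\kappa'$. Apply Lemma~\ref{lem:cond}(a), then~\eqref{eq:dens} and~\eqref{eq:weak} with $t=Cw(\delta(\mu))$, and integrate out $\lambda_1,\dots,\lambda_{m-1}$. The remaining outage probability is
\begin{equation}
\lesssim\int_{\mu\ge\mu_0,\ \eta(\mu)\ge-\Delta/C}g(\mu)\,e^{-\mu}\,d\mu .
\label{eq:ubint}
\end{equation}
If $\mu_1<1$, then $\eta(\mu_1)=-\Delta$, so the range of integration lies in $[\mu_0,C\mu_1]$. If $\mu_1=1$, the range $\mu>1$ contributes $\lesssim g(1)$, because a doubling function grows at most polynomially. In both cases doubling shows that~\eqref{eq:ubint} is $\lesssim\mathcal I$.

\subsection{Outage Lower Bound}
\label{sec:lb}

\subsubsection{Low rates}
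Every precoder has $\gamma_k\le\rho\lambda_1$. So outage occurs when $\lambda_1\le\epsilon\gamma/N$, and $\Pout\gtrsim(\epsilon\gamma)^{MN}$.

\subsubsection{Intermediate rates}
Let $\mu_2=8$ if $\Delta\ge0$, and $\mu_2=\kappa'\mu_1$ if $\Delta<0$. Suppose first that $\mu_2\ge8\mu_0$, which always holds when $\Delta\ge0$. With $\kappa$ as in Lemma~\ref{lem:cond}, consider the region
\[
4\mu_0\le\mu=\lambda_m\le\mu_2,\qquad 1\le\frac{\lambda_l}{4^{m-l+1}}\le2\ \ (l<m),\qquad|a_l-a_*|\le\kappa w(\hat\delta)\ \ (l>m).
\]
On this region
\begin{equation}
\hat\eta\asymp\eta(\mu),\qquad\tilde c\asymp\min(\mu,c),\qquad\lambda_{m+1}\le\tfrac34\mu .
\label{eq:region}
\end{equation}
There are three cases to check.
\begin{itemize}
\item If $m=1$, then $\hat\eta=\eta(\mu)$ and $\lambda_2\le a_2\mu$.
\item If $m\ge2$ and $c\le1$, then $\mu\ge4c$ and $\lambda_1\ge2\mu$. So $e_m\asymp c/\mu$ and $\lambda_{m+1}\le3c$.
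\item If $m\ge2$ and $c>1$, then $\mu\in[4,8]$ and $a_*=0$. So $e_m,\hat\eta,\eta(\mu),\tilde c$ are all $\asymp1$, and $\lambda_{m+1}\le\kappa\lambda_1\le3$.
\end{itemize}
If $\Delta<0$, then $\eta(\mu)\ge|\Delta|/\kappa'$, so $\Delta\ge-\kappa\hat\eta$ for small $\kappa'$. Thus Lemma~\ref{lem:cond}(b) applies throughout the region, with $\hat\delta\asymp\delta(\mu)$. By~\eqref{eq:region}, the reverse of~\eqref{eq:dens} also applies. Using~\eqref{eq:weak} and doubling,
\[
\Pout\gtrsim\int_{4\mu_0}^{\mu_2}g(\mu)\,d\mu\asymp\mathcal I .
\]
The case $\Delta=\frac12$, together with~\eqref{eq:Ibounds} and monotonicity in $R$, gives
\begin{equation}
\Pout\gtrsim\bar c^{\,D_j}\qquad\text{whenever }\phi\ge j+\tfrac12,\quad1\le j\le N-1 .
\label{eq:coarse}
\end{equation}

Now suppose that $\mu_2<8\mu_0$. Then $\mu_1\asymp\mu_0$ and $\mathcal I\asymp\mu_0^{D_{m-1}}$. For $m\ge2$, the bound $\Pout\gtrsim\mu_0^{D_{m-1}}$ is~\eqref{eq:coarse} with $j=m-1$. For $m=1$, it is the low-rate bound at $\phi=\frac12$.

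\subsubsection{High rates}
Let $y=\kappa\min(1,\epsilon\gamma+c\sqrt\gamma)$. We show that $\Pout\gtrsim y^{M-N+1}$. If $c\ge y/2$, this follows from~\eqref{eq:coarse}. Otherwise consider the event that $\lambda_1\ge2$, $y/2\le\lambda_N\le y$, and all $|u_{kl}|^2\ge\frac1{2N}$. It has probability $\gtrsim y^{M-N+1}$, and on it $a_N\ge\frac12$ and $e_N\ge c/(4y)$. The interference in~\eqref{eq:sinr} is
\begin{equation}
(\bA^2)_{kk}-A_{kk}^2=\sum_{i<j}|u_{ki}|^2|u_{kj}|^2(a_i-a_j)^2 .
\label{eq:interf}
\end{equation}
Since $A_{kk}\le1$ and $\sigma\ge\epsilon a_N^2/(N\lambda_N)$, we obtain $1/\gamma_k\gtrsim c^2/y^2+\epsilon/y\ge1/(2\kappa\gamma)$. For small $\kappa$, every $\gamma_k$ is below $\gamma$, which is an outage.

The upper and lower bounds match in all three ranges, which proves the main result.

\begin{theorem}
\label{th:main}
Let $M\ge N\ge2$. For all $R>0$, $c\in[0,\infty]$ and $\rho\ge N$, the RZF precoder satisfies
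\[
\Pout\asymp\begin{cases}
(\epsilon\gamma)^{MN},&\phi\le\frac12,\\[1mm]
\displaystyle\int_{\mu_0/2}^{\mu_1}g(\mu)\,d\mu,&|\phi-m|\le\frac12,\quad1\le m\le N-1,\\[3mm]
\min(1,\epsilon\gamma+c\sqrt\gamma)^{M-N+1},&\phi\ge N-\frac12 .
\end{cases}
\]
Here $\epsilon=N/\rho$, $\gamma=2^{R/N}-1$, and $\phi,g,\mu_0,\mu_1$ are defined in Section~\ref{sec:defs}. The implied constants depend only on $M$ and $N$.
\end{theorem}

\begin{remark}
The integral is elementary, since $g$ is comparable to a piecewise power function. When $K\le1$ we have $w(\delta)\asymp\delta$ on the range of integration, and so
\begin{equation}
g(\mu)\asymp\mu^{b_m-1}\min(\mu,c)^{D_m}\big(\Delta^++\eta(\mu)\big)^{q_m},\qquad q_m\triangleq D_m+\frac{N-1}2 .
\label{eq:gsimple}
\end{equation}
\end{remark}

\subsection{Fixed Regularization and Matched Filter Precoding}

Fix $c\in(0,\infty]$ and let $\rho$ be large, so that $K\le1$. In this subsection constants may depend on $c$. For $m=1$ we have $\Delta\asymp R-R_{th}$, and~\eqref{eq:gsimple} becomes $g\asymp\mu^{MN-1}(\Delta^++\epsilon/\mu)^{q_1}$, where $q_1=(N-1)(M-\frac12)<MN$.

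If $\Delta\ge0$, the integral is $\asymp(\Delta+\epsilon)^{q_1}$. If $\Delta<0$, then $\mu_1\asymp\epsilon/(|\Delta|+\epsilon)$, and the integral is $\asymp\epsilon^{q_1}\mu_1^{MN-q_1}$. For $\phi\ge\frac32$, \eqref{eq:coarse} gives $\Pout\asymp1$. This proves the first part of the next theorem. The second part is proved in Appendix~\ref{app:const}.

\begin{theorem}
\label{th:fixed}
Fix $c\in(0,\infty]$. For large $\rho$, uniformly for $R$ in compact subsets of $(0,\infty)$,
\[
\Pout\asymp\begin{cases}\rho^{-MN}\,(R_{th}-R+1/\rho)^{q_1-MN},&R\le R_{th},\\ (R-R_{th}+1/\rho)^{q_1},&R\ge R_{th}.\end{cases}
\]
At $R=R_{th}$, as $\rho\to\infty$,
\begin{equation}
\Pout\sim\Big(\frac N\rho\Big)^{q_1}\frac{\big(2\pi(N-1)/N\big)^{(N-1)/2}}{2^{D_1}\sqrt N\,(M-1)!\;\Gamma(q_1+1)}\int_0^\infty\frac{\mu^{M+(N-3)/2}\,e^{-\mu}}{(1+\mu/c)^{D_1}}\,d\mu .
\label{eq:const}
\end{equation}
\end{theorem}

\begin{remark}
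Fixing $R\ne R_{th}$ recovers~\cite[Theorem 1]{MNprec}. The exponent $q_1$ also matters at nearby rates. It is the slope of the outage curve until $\rho$ reaches order $1/|R-R_{th}|$, and only then does the curve steepen to $MN$ or flatten to a floor.
\end{remark}

\subsection{SNR-Dependent Regularization}

Fix $R$ and let $c=c_0\rho^{-\tau}$ with $c_0>0$ and $\tau\ge0$. Constants may now depend on $R$, $c_0$ and $\tau$. If $\tau>1$, then $\phi\to N$ and the high-rate case applies. If $\tau\le1$, then $\theta$ and $\phi$ are eventually constant.

For fixed $\Delta>0$ we have $\delta\asymp1$, so $\mathcal I\asymp\bar c^{\,D_m}$. For fixed $\Delta<0$ we have $\mu_1\asymp\mu_0$, so $\mathcal I\asymp\mu_0^{D_{m-1}}$. With the low-rate and high-rate cases, this covers all rates other than the thresholds. At a threshold, $\Delta=0$ and $\mu_1=1$.

Let $\tau<1$, so that~\eqref{eq:gsimple} applies. For $m=1$, the function $\mu g(\mu)$ is comparable to an increasing power of $\mu$ up to $\bar c$, and to a single power on $[\bar c,1]$. The exponent of $\mathcal I$ is therefore set by the values at $\bar c$ and $1$, which are of order $\bar c^{\,MN-q_1}\epsilon^{q_1}$ and $\bar c^{\,D_1}\epsilon^{q_1}$. For $m\ge2$, $\mu g(\mu)$ is comparable to a sum of two powers on $[\bar c/2,1]$. Its endpoint values are of order $\bar c^{\,D_{m-1}}$ and $\bar c^{\,D_m}(\epsilon+\bar c^{\,2})^{q_m}$.

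Let $\tau=1$. Then $K=N/c_0$ is fixed and $\delta\asymp\epsilon/\mu$. Also $w\asymp\delta$ for $K<2$, and $w=\sqrt\delta$ for $K\ge2$. Hence $g\asymp\epsilon^{D_m}\mu^{b_m-1}(\epsilon/\mu)^{q}$ and $\mu_0\asymp\epsilon$, where
\begin{equation}
q=\frac{N-1}2+\begin{cases}D_m,&K<2,\\ D_m/2,&K=2,\\ (N-m)^2/2,&K>2.\end{cases}
\label{eq:q}
\end{equation}
Collecting these cases gives the following.

\begin{theorem}
\label{th:power}
Let $c=c_0\rho^{-\tau}$. If $\tau>1$, then $d=M-N+1$ at every fixed rate.

If $0\le\tau\le1$, let $R_m$ be given by~\eqref{eq:Rm}, with $\theta=1$ when $\tau<1$, and let $R_N=\infty$. Then $d=MN$ for $R<R_1$, and $d=\tau D_m$ for $R_m<R<R_{m+1}$, $1\le m\le N-1$. At $R=R_m$,
\[
d=\begin{cases}
\min\{\tau MN+(1-\tau)q_1,\ \tau D_1+q_1\},&\tau<1,\ m=1,\\
\min\{\tau D_{m-1},\ \tau D_m+\min(1,2\tau)\,q_m\},&\tau<1,\ m\ge2,\\
\min\{D_{m-1},\ D_m+q\},&\tau=1,
\end{cases}
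\]
with $q$ as in~\eqref{eq:q}. In the last case $\Pout\asymp\rho^{-d}$, unless the two terms are equal, when $\Pout\asymp\rho^{-d}\log\rho$.
\end{theorem}

\begin{remark}
The thresholds depend on the ratio of $c$ to the inverse of the radiated power. With the normalization written in~\cite{MNprec}, the radiated power is $\rho/N$, so the choice $c=N/\rho$ made there corresponds to $K=N$. For $N\ge3$ its thresholds are then lower than $N\log\frac N{N-m}$. Away from the thresholds, the staircase stated in~\cite{MNprec} is the correct one for $K=1$.
\end{remark}

\subsection{Wiener Filter Precoding}

Now let the transmitter choose the weights in~\eqref{eq:spectral} as arbitrary measurable functions of $\bH$. This includes RZF with $c$ optimized for each channel realization. We show that the events used in Section~\ref{sec:lb} for $c=\epsilon$ are outage events for every such precoder, once the small constants are chosen suitably. Primes mark the quantities of the competing precoder, except in $\kappa'$. The low-rate event needs no change.

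At intermediate rates, let $v_l=\lambda_l/(\lambda_l+\epsilon)$. Any weights $a_l'$ give $\tr\bB'=\sum a_l'^2/v_l$. The Wiener weights are $a_l=v_l/v_1$, so $Nx_0=\sum v_l$. Scale the $a_l'$ so that $\tr\bA'=\tr\bB'$. Then
\[
Nx_0'=\tr\bA'=Nx_0-\zeta,\qquad\zeta=\sum_l\frac{(a_l'-v_l)^2}{v_l}.
\]
On the event used in Lemma~\ref{lem:cond}(b) we have $z\gtrsim\hat\delta$ and $x\ge x_0$. Hence $z'\ge z+\zeta/N\gtrsim\hat\delta+\zeta$.

If $z'\ge1$, then~\eqref{eq:flat} with $\xi'=\xi''=0$ gives $|\alpha_k'|,|\beta_k'|\le\kappa'$. If $z'<1$, then $\tr\bA'=\tr\bB'\ge\phi/2\ge\frac14$, and $|a_l'-v_l|\le\sqrt\zeta\le\sqrt N$. Apply~\eqref{eq:flat} to $\bA'$ and $\bA'^2$ with $(\xi',\xi'')=(v_1,0)$ and $(v_1^2,0)$. This gives
\[
|\alpha_k'|,|\beta_k'|\lesssim\kappa'\big(\hat\delta^{1/2}+\zeta^{1/2}\big)\lesssim\kappa'\sqrt{z'} .
\]
In both cases Lemma~\ref{lem:rate}(b) gives outage. In particular~\eqref{eq:coarse} holds for the competitor, with $\bar c=\epsilon$.

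At high rates we have $\gamma\ge1$, and only the case $\epsilon<y/2$ remains. Scale the weights so that $\max a_l'=1$. If $a_N'\le\frac12$, the interference~\eqref{eq:interf} is at least $1/(16N^2)$. Otherwise $\sigma'\ge\epsilon/(4Ny)$. Either way $1/\gamma_k'\gtrsim\epsilon/y\ge1/(2\kappa\gamma)$, which gives outage.

The competitor therefore obeys the lower bound of Theorem~\ref{th:main} for $c=\epsilon$.

\begin{theorem}
\label{th:wiener}
There is a constant $C=C(M,N)$ such that, for all $R>0$ and $\rho\ge N$, the outage probability of the Wiener precoder is at most $C$ times that of any spectral precoder with channel-dependent weights.
\end{theorem}

\section{Diversity-Multiplexing Tradeoff}
\label{sec:dmt}

Because Theorem~\ref{th:main} is uniform in $R$, the outage DMT~\cite{Zheng} needs no separate analysis. Let $R=r\log\rho$ with $r>0$, and let $c=c_0\rho^{-\tau}$. Then $\gamma\sim\rho^{r/N}$ and $\phi\to N$, so the high-rate case gives
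\begin{equation}
d(r)=(M-N+1)\Big[\min\Big(1-\frac rN,\ \tau-\frac r{2N}\Big)\Big]^+ .
\end{equation}
The cases $\tau=0$ and $\tau=1$ are the RZF and Wiener tradeoffs of~\cite{MNprec}. For $0<r<N$, RZF attains the ZF tradeoff exactly when $\tau\ge1-\frac r{2N}$.

\section{Equalization and Other Channels}
\label{sec:ext}

\subsection{MMSE Equalizer}

Consider $N$ unprecoded streams of power $\rho/N$, sent over the channel $\bH^H$ to an MMSE receiver with $M$ antennas. Its SINRs satisfy~\cite{Kumar}
\[
\frac1{1+\gamma_k}=\big[(\bI+\bH\bH^H/\epsilon)^{-1}\big]_{kk}.
\]
They differ from those of the Wiener precoder, whose noise term $\sigma$ is common to all streams. However, we still have $x_k=A_{kk}^2/B_{kk}$ if we take the Wiener matrix $\bA$ and set $\bB=\bA/v_1$. This $\bB$ has the same trace as before. So $x_0$ and $z$ are unchanged, and $\beta_k=\alpha_k$.

Lemmas~\ref{lem:rate} and~\ref{lem:alg} therefore apply. So does Lemma~\ref{lem:cond}: in part (a) we have $x=\phi/N\ge\frac1{2N}$ and $z\le\frac12$, so only the case $x_0>\frac1{4N}$ occurs. The SINRs were used directly only in the lower bounds at low and high rates. At low rates, $\gamma_k\le\lambda_1/\epsilon$. On the high-rate event,
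\[
\frac1{1+\gamma_k}\ge\frac{|u_{kN}|^2\,\epsilon}{\lambda_N+\epsilon}\gtrsim\frac\epsilon y .
\]
Both lower bounds follow as before.

\begin{theorem}
\label{th:mmse}
The MMSE receiver satisfies the estimate of Theorem~\ref{th:main} with $c=\epsilon$. In particular, at $R=N\log\frac N{N-m}$, $1\le m\le N-1$, its outage diversity is
\[
d=\min\Big\{D_{m-1},\ 2D_m+\frac{N-1}2\Big\}.
\]
\end{theorem}

\begin{remark}
The bounds in~\cite{MNmmse} give $D_m\le d\le D_{m-1}$ at these rates, and the closed formula stated there takes the value $D_m$. The outage diversity is always strictly larger than $D_m$.
\end{remark}

\subsection{Correlated and Rician Fading}

Suppose that the density of $\bH$ lies between $\kappa e^{-C\|\bH\|^2}$ and $Ce^{-\kappa\|\bH\|^2}$ for some positive $\kappa$ and $C$. This holds for every circular Gaussian channel with nonsingular covariance and arbitrary mean. The probability of any event is then bounded above and below by constant multiples of its probability under two i.i.d.\ Rayleigh channels. This changes only the constant in the factors $e^{-\lambda_l}$ of~\eqref{eq:wishart}, which the order estimates do not use. All results except~\eqref{eq:const} remain valid, with constants that also depend on the fading law.

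\subsection{Fewer Antennas Than Streams}

Let $1\le M<N$ and $K\le2$. Set $\lambda_l=a_l=0$ for $l>M$, and omit these terms from~\eqref{eq:spectral}. Since $a_*=0$, Lemmas~\ref{lem:rate}--\ref{lem:cond} hold unchanged for $m\le M$. The nonzero eigenvalues have density~\eqref{eq:wishart} with $M$ and $N$ exchanged, which leaves $b_l$ and $D_m$ unchanged. The integral~\eqref{eq:weak} now runs over $M-m$ variables and is still $\asymp(\tilde ct)^{D_m}$. For $m=M$, the first claim for intermediate rates in Section~\ref{sec:ub} is trivial, because $D_M=0$.

Hence Theorem~\ref{th:main} holds as stated for $\phi\le M+\frac12$, both for RZF and for the MMSE receiver. For larger $\phi$, \eqref{eq:coarse} with $j=M$ gives $\Pout\asymp1$.

\section{Examples}
\label{sec:ex}

Table~\ref{tab} lists the diversities given by Theorems~\ref{th:power} and~\ref{th:mmse} at the thresholds of small square systems.

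\begin{table}[ht]
\centering
\caption{Diversity just below, at, and just above each threshold}
\label{tab}
\begin{tabular}{cccc}
\hline
$M=N$&$R$ (b/s/Hz)&Fixed $c>0$, or MF&Wiener precoder, or MMSE receiver\\
\hline
2&$2$&$4,\ 3/2,\ 0$&$4,\ 5/2,\ 1$\\
3&$3\log(3/2)$&$9,\ 5,\ 0$&$9,\ 9$ (with a factor $\log\rho$)$,\ 4$\\
3&$3\log3$&$0,\ 0,\ 0$&$4,\ 3,\ 1$\\
4&$4\log(4/3)$&$16,\ 21/2,\ 0$&$16,\ 16,\ 9$\\
4&$4$&$0,\ 0,\ 0$&$9,\ 9,\ 4$\\
4&$8$&$0,\ 0,\ 0$&$4,\ 7/2,\ 1$\\
\hline
\end{tabular}
\end{table}

For the $2\times2$ matched filter at $2$ b/s/Hz, \eqref{eq:const} reduces to $\Pout\sim\sqrt\pi\,\rho^{-3/2}$. This value can be checked by hand. Write the diagonal of $\bH\bH^H$ as $t(\frac12\pm v)$ and its determinant as $t^2(\frac14-v^2)u$. The variables $t$, $\frac12+v$ and $u$ are independent, with Gamma$(4)$, Beta$(2,2)$ and uniform laws. To leading order the rate in nats is $\ln4+4v^2+u-4/(\rho t)$. Given $t$, this falls below $\ln4$ with probability asymptotic to $(4/(\rho t))^{3/2}$, whose mean is $\sqrt\pi\,\rho^{-3/2}$.

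\section{Conclusion}

We have determined the outage probability of RZF precoding with $M\ge N$, up to constant factors, over the whole range of rates and regularizers. The known diversity formulas describe the rates between thresholds. At and near a threshold, outage also requires the streams to be nearly balanced, and this produces intermediate exponents and logarithmic factors. The Wiener regularizer is optimal up to a constant among spectral precoders. We have not treated the case $M<N$ with $c<\epsilon/2$, nor the error probability of codes of fixed length.

\appendices

\section{Proof of Lemma~\ref{lem:haar}}
\label{app:haar}

(a) We use a theorem of Baryshnikov~\cite{Bary}. If the $\xi_l$ are distinct, then the eigenvalues of the leading principal submatrices of $\bX$ are jointly uniform on the Gelfand--Tsetlin polytope $\mathcal P$. This is the convex polytope of interlacing arrays with top row $(\xi_l)$, and it has dimension $N(N-1)/2$. The diagonal of $\bX$ consists of differences of consecutive row sums of the array, so it is an affine function $\pi$ on $\mathcal P$. The convexity argument below is in the spirit of the log-concavity results in~\cite{Okounkov,NST}.

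We may assume that $\tr\bX=0$ and that $t$ is small. After perturbing the eigenvalues slightly and doubling $t$, we may also assume that they are distinct. Then $\xi_{\max}\gtrsim1$. The convex set $\pi(\mathcal P)$ contains all permutations of $(\xi_l)$. By averaging, it contains the $N$ vectors with one entry $\xi_{\max}$ and all other entries $-\xi_{\max}/(N-1)$. It therefore contains an $(N-1)$-dimensional ball of radius $\gtrsim1$.

Choose $J\gtrsim t^{-(N-1)}$ points $p_j\in\mathcal P$ whose images are more than $2t$ apart in the maximum norm. Let $\mathcal E=\{p\in\mathcal P:\|\pi(p)\|_\infty\le t\}$. The sets $\frac12(\mathcal E+p_j)$ lie in $\mathcal P$. They are disjoint because their images are disjoint. Each has volume $2^{-N(N-1)/2}\operatorname{vol}\mathcal E$, so $\operatorname{vol}\mathcal E/\operatorname{vol}\mathcal P\lesssim1/J$.

(b) Let $\Pi$ be the projection onto the first $m$ columns of $\bU$. Consider the map $\bU\mapsto(\Pi_{kk})_k$ into the hyperplane of vectors with sum $m$. At the Fourier matrix $u_{kl}=N^{-1/2}e^{2\pi ikl/N}$, all $|u_{kl}|^2$ equal $1/N$, and
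\[
\Pi_{k,k+1}=\frac1N\sum_{l=1}^me^{-2\pi il/N}\ne0 .
\]
A rotation of rows $k$ and $k+1$ with a suitable phase therefore changes $\Pi_{kk}$ and $\Pi_{k+1,k+1}$ at nonzero, opposite rates. It fixes the other diagonal entries. These $N-1$ directions span the tangent space of the hyperplane, so the map is a submersion at the Fourier matrix.

Take a neighborhood of that matrix on which the first condition of $\mathcal U(\kappa,t)$ holds and the deviations $\Pi_{kk}-m/N$, $k<N$, are part of a coordinate system. In these coordinates the second condition holds on a set of measure $\gtrsim t^{N-1}$.

\section{Proof of Lemma~\ref{lem:alg}}
\label{app:alg}

By~\eqref{eq:invert}, $\epsilon a_l^2/\lambda_l=(K+\epsilon/\lambda_1)a_l-Ka_l^2$. Hence
\begin{equation}
\tr\bB=\sum_lQ(a_l)+\frac\epsilon{\lambda_1}\tr\bA,\qquad Q(a)=Ka-(K-1)a^2 .
\label{eq:trB}
\end{equation}
Let $p=Nm\theta/(m\theta+s)$, which is the value of $Nx$ at $\phi=m$. Then $p\asymp\theta$ and $p\le m$. Put $F=(\tr\bA)^2-p\tr\bB$. From~\eqref{eq:phi} we have $\frac\theta{Nx}=\frac\theta N+\frac1\phi-\frac1N$. So for every $0<\phi<N$,
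\begin{equation}
\frac{\theta}{Nx}\,z=\frac{\theta\tr\bB}{(\tr\bA)^2}-\frac\theta{Nx}=\frac{\phi-m}{m\phi}-\frac{\theta F}{p\,(\tr\bA)^2}.
\label{eq:zF}
\end{equation}
At intermediate rates it follows that $\upsilon z-\Delta$ is $-F$ times a factor $\asymp1$, where $\upsilon=m\phi\theta/(Nx)\asymp1$.

Let $E$ and $E_2$ be the sums of $e_l$ and $e_l^2$ over $l\le m$. Let $S$ and $S_2$ be the sums of $a_l$ and $a_l^2$ over $l>m$. Expanding~\eqref{eq:trB} gives
\begin{align*}
-F&=V+\frac{p\epsilon}{\lambda_1}\tr\bA+2SE-W,\\
V&=2mE-E^2+p\big[(K-2)E-(K-1)E_2\big],\\
W&=(m+S)^2-p\big[m+KS-(K-1)S_2\big].
\end{align*}
The first assertion of the lemma follows once we show that
\begin{equation}
V\asymp\theta Ke_m+e_m^2,\qquad W\asymp\Omega,\qquad0\le2SE\le W/2+C\hat\eta .
\label{eq:three}
\end{equation}
Since $e_1=0$, we have $E\le m-1$ and $E^2\le(m-1)E_2$. Also $E_2\le E$, $S_2\le S$ and $E\asymp e_m$.

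If $K\le2$, then $p=m$ and
\[
V=mK(E-E_2)+(mE_2-E^2),\qquad W=m(2-K)(S-S_2)+S^2+mS_2 .
\]
Hence $V\asymp KE+E_2$ and $W\asymp(2-K)S+S_2$. Moreover $2SE\le S^2/2+2E^2$ and $S^2\le W$. This proves~\eqref{eq:three}.

If $K>2$, then $\theta K\asymp p(K-1)\asymp1$, and
\[
V=p(K-2)(E-E_2)+2mE-E^2-pE_2\ge2mE-(m-1)E-mE=E .
\]
So $V\asymp E$ and $2SE\le2NE\lesssim\hat\eta$. To treat $W$, let $Y_1=sK^2+4m(K-1)$ and $Y_2=sK+2m(K-1)$. Direct substitution gives
\begin{gather*}
p=\frac{4Nm(K-1)}{Y_1},\qquad m+sa_*=\frac{2Nm(K-1)}{Y_2},\\
Q'(a_*)=\frac{Y_1}{Y_2},\qquad m+sQ(a_*)=\frac{Nm(K-1)Y_1}{Y_2^2}.
\end{gather*}
Thus the quadratic $W$ and its gradient vanish when $a_l=a_*$ for all $l>m$. Consequently
\[
W=(S-sa_*)^2+p(K-1)\sum_{l>m}(a_l-a_*)^2\asymp\Omega ,
\]
which proves~\eqref{eq:three} in this case too.

For low rates take $m=1$. Then $E=V=0$ and $W\ge0$, so $-F\le p\epsilon\tr\bA/\lambda_1$. If $z\ge0$, then~\eqref{eq:zF} gives $(1-\phi)/\phi\le\theta\epsilon/\lambda_1$. Hence $\lambda_1\le2\theta\phi\epsilon\le2N\gamma\epsilon$.

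\section{Proof of Eq.~\eqref{eq:const}}
\label{app:const}

Here $m=1$, $\Delta=0$, $x=1/N$ and $\mu=\lambda_1$. By Section~\ref{sec:ub}, the range $\mu\le\epsilon/\kappa'$ contributes $O(\epsilon^{MN})=o(\epsilon^{q_1})$. On the remaining range, the outage probability per unit $\mu$ is $\lesssim\epsilon^{q_1}\mu^{MN-q_1-1}e^{-\mu}$, and this bound is integrable. By dominated convergence it suffices to find the asymptotics for each fixed $\mu$. Below, constants may depend on $\mu$ and $c$.

Let $\nu_k=|u_{k1}|^2-1/N$ and $Y=\sum_{l\ge2}\lambda_l$. By Lemma~\ref{lem:cond}(a) and its proof, outage forces $Y=O(\epsilon)$ and $\|\nu\|=O(\sqrt\epsilon)$. On any region of this form, both $A_{kk}$ and $B_{kk}$ equal $1/N+\nu_k+O(\epsilon)$. Hence $x_k=1/N+\nu_k+O(\epsilon)$ and $\chi_k=O(\epsilon^2)$. Since $K=O(\epsilon)$, equations~\eqref{eq:yk}, \eqref{eq:invert} and~\eqref{eq:trB} give
\[
\sum_kx_k=Nx_0+O(\epsilon^2)=1+\frac{2Y}{\tilde c}-\frac\epsilon\mu+O(\epsilon^2).
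\]
Expanding $h$ about $1/N$,
\[
\sum_kh(x_k)-Nh(1/N)=\frac N{N-1}\Big[\frac{2Y}{\tilde c}+\frac{N\|\nu\|^2}{2(N-1)}-\frac\epsilon\mu\Big]+O(\epsilon^{3/2}).
\]
The outage event is therefore sandwiched between the two events
\[
\frac{2Y}{\tilde c}+\frac{N\|\nu\|^2}{2(N-1)}\le(1\pm o(1))\frac\epsilon\mu .
\]

On these events, \eqref{eq:wishart} is asymptotic to $\mu^{M+N-2}e^{-\mu}/\big((M-1)!\,(N-1)!\big)$ times the eigenvalue density of an $(N-1)\times(M-1)$ channel. Under the latter density $Y$ is Gamma$(D_1)$, so $\prob(Y\le y)\sim y^{D_1}/D_1!$ as $y\to0$. The vector $(|u_{k1}|^2)_k$ is uniform on the simplex, so $\nu$ has density $(N-1)!/\sqrt N$ near the origin of its hyperplane. Finally, for $a,y>0$,
\[
\int_{\mathbb R^{N-1}}\frac{\big[(y-a\|\nu\|^2)^+\big]^{D_1}}{D_1!}\,d\nu=\Big(\frac\pi a\Big)^{(N-1)/2}\frac{y^{q_1}}{\Gamma(q_1+1)} .
\]
The outage probability per unit $\mu$ is thus asymptotic to
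\[
\frac{\mu^{M+N-2}e^{-\mu}}{\sqrt N\,(M-1)!}\Big(\frac{\tilde c}2\Big)^{D_1}\Big(\frac{2\pi(N-1)}N\Big)^{(N-1)/2}\frac{(\epsilon/\mu)^{q_1}}{\Gamma(q_1+1)} .
\]
Substituting $\tilde c=\mu/(1+\mu/c)$ and integrating over $\mu$ gives~\eqref{eq:const}.

\end{document}
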